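\documentclass[12pt]{amsart}

\usepackage{geometry}
\usepackage{amsfonts,amssymb,mathtools}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Kk}{\mathbb{K}}
\newcommand{\Ll}{\mathbb{L}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\rk}{\operatorname{rank}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
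\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}

\begin{document}

\title{Non-abundant foliations are not elementarily integrable}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Liu and Xu deduced from the abundance conjecture that a log canonical foliation with $\nu\neq\kappa$ is not algebraically integrable. We show that such a foliation is not even elementarily integrable: it has no complete set of first integrals built from algebraic functions, exponentials, logarithms, abelian integrals and abelian functions. The rank and corank are arbitrary, and the abundance conjecture is needed only in the dimension of the algebraic part of the leaves. A birational form of the result holds with no assumption on singularities.

The criterion does not extend to Liouvillian integrability: we construct a Liouvillian integrable canonical foliation on a smooth projective threefold with $\kappa=0$ and $\nu=1$. Our method also gives abundance for all log canonical foliations on varieties of maximal Albanese dimension.
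\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec: intro}

All varieties in this paper are defined over $\Cc$.

We study the relation between two features of a foliation on a projective variety: the class of functions needed to \emph{integrate} it, and the \emph{abundance} of its canonical divisor.

\medskip

\noindent\textbf{Integrability of foliations.} Near a general point, a foliation of corank $q$ has $q$ independent holomorphic first integrals. A question going back to Liouville and Darboux asks how simple these functions can be. It leads to three successively larger classes of foliations. A foliation is \emph{algebraically integrable} if the first integrals can be chosen to be rational. It is \emph{elementarily integrable} if they can be obtained by composing algebraic functions, exponentials and logarithms (cf. \cite{PS83,HZ24}). It is \emph{Liouvillian integrable} if repeated quadratures are allowed as well (cf. \cite{Sin92}).

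We use the word ``elementary'' in a wider sense than the classical one, and also admit abelian integrals and their inverse functions (Definition \ref{defn: elementary}). Thus logarithmic foliations, Darboux integrable foliations, and all foliations defined by closed rational $1$-forms on a finite cover are elementarily integrable. Their leaves are typically transcendental, and often Zariski dense.

\medskip

\noindent\textbf{Abundance for foliations.} The Kodaira dimension $\kappa(\Ff)$ of a canonical foliation can be smaller than its numerical dimension $\nu(\Ff)$. On surfaces this happens only for Hilbert modular foliations, by the classification of Brunella and McQuillan \cite{Bru15,McQ08}. In higher dimensions, abundance is known for canonical corank one foliations with numerically trivial canonical class on klt varieties \cite{LPT18,Dru21,DO22}.

The result closest to ours is due to Liu and Xu \cite[Theorem 1.1]{LX25} and answers a question from \cite{ACSS21}. It says that abundance for klt pairs in dimension $d$ implies abundance for log canonical algebraically integrable foliations of rank $\leq d$. Proofs of the abundance conjecture in all dimensions have since appeared in the preprints \cite{Ope26} and \cite[Theorem 1.1]{HJL26}. They remove the hypothesis from the theorem of Liu and Xu, whose conclusion still concerns only foliations with algebraic leaves.

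\medskip

\noindent\textbf{Main Theorems.} Our first result passes from algebraic to elementary integrability. The \emph{algebraic rank} of $\Ff$ is the largest dimension of a subvariety which passes through a very general point and is tangent to $\Ff$. It is at most $\rk\Ff$.

\begin{thm}\label{thm: main}
Suppose that Conjecture \ref{conj: abundance} (abundance) holds in dimension $d$. Let $\Ff$ be a log canonical foliation of algebraic rank $\leq d$ on a normal projective variety. If $\nu(\Ff)\neq\kappa(\Ff)$, then $\Ff$ is not elementarily integrable.
\end{thm}

Theorem \ref{thm: main} contains \cite[Theorem 1.1]{LX25}, whose log version is an ingredient of the proof. Theorem \ref{thm: log main} is more general: it allows a real boundary and, once $\kappa$ and $\nu$ are replaced by their birational counterparts, arbitrary singularities.

\begin{cor}\label{cor: unconditional}
Let $\Ff$ be an elementarily integrable log canonical foliation on a normal projective variety. If the algebraic rank of $\Ff$ is at most $3$, then $\nu(\Ff)=\kappa(\Ff)$. Granting \cite[Theorem 1.1]{HJL26}, the same holds for every algebraic rank.
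\end{cor}

The first assertion places no bound on the rank or on the dimension, and does not depend on \cite{Ope26,HJL26}.

The method also applies to some foliations with no integrability property at all. Abundance for klt pairs of maximal Albanese dimension is known \cite{Fuj13}, and we obtain its foliated analogue.

\begin{thm}\label{thm: albanese}
Let $(X,\Ff,B)$ be a projective lc foliated triple. Let $X_1\to X$ be a resolution and $D$ a possibly empty $\Ff$-invariant simple normal crossing divisor on $X_1$. If the quasi-Albanese map of $X_1\setminus D$ is generically finite onto its image, then $\kappa_\iota(K_\Ff+B)=\nu(K_\Ff+B)$.

In particular, every log canonical foliation on a projective variety of maximal Albanese dimension is abundant.
\end{thm}

In view of Theorem \ref{thm: main}, one would hope that non-abundant foliations are never Liouvillian integrable. This is false.

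\begin{thm}\label{thm: counterexample}
There exist a smooth projective threefold $X$ and a Liouvillian integrable canonical foliation $\Ff$ of rank one on $X$ such that $K_\Ff$ is nef, $\kappa(\Ff)=0$ and $\nu(\Ff)=1$.
\end{thm}

So, among the three classes above, the one in Theorem \ref{thm: main} is the largest possible. The first integrals of the example involve only elementary functions and the Weierstrass $\sigma$-function. We do not know whether a Liouvillian integrable log canonical foliation can have $\nu\geq0$ and $\kappa=-\infty$.

\medskip

\noindent\textit{Sketch of the proof.} Let $\Ff$ be elementarily integrable with $K_\Ff$ pseudo-effective. After a finite cover ramified only along invariant divisors, we construct a rational map $\mu\colon X\dashrightarrow M$ whose fibers are tangent to $\Ff$ and such that
$$d\mu|_{T_\Ff}=\sum\eta_k\otimes\xi_k.$$
Here $M$ is smooth and projective, the $\xi_k$ are global vector fields on $M$, and the $\eta_k$ are logarithmic $1$-forms with invariant poles. The starting point is a form of Liouville's principle (Proposition \ref{prop: liouville}). For vector fields and classical elementary functions, results of this type are due to Prelle--Singer \cite{PS83} and Huang--Zhang \cite{HZ24}. Our use of K\"ahler differentials follows Ax \cite{Ax71} and Rosenlicht \cite{Ros76}.

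Applying \cite{LX25} to the fibers of $\mu$ and wedging with the $\eta_k$, we get $\kappa(\Ff)\geq0$. Let $X\dashrightarrow S$ be the Iitaka fibration of $K_\Ff$, and let $Y$ be a model of the Stein factorization of $X\dashrightarrow S\times M$. The foliation induced on $Y$ is generated by vector fields coming from vector fields $w+\sum a_k(s)\xi_k$ on $S\times M$. This is reminiscent of the Riccati and turbulent foliations in the surface classification. The poles of these vector fields lie in a divisor $\Theta$ which has Iitaka dimension zero over $S$. We must show that its numerical dimension over $S$ is also zero.

The main step is to prove that $\Theta$ is contracted by $Y\to S\times M$ (Proposition \ref{prop: poles}). When $S$ is a point and $M$ is an abelian variety, this is essentially the theorem of Kawamata and Viehweg \cite{KV80} on covers of Kodaira dimension zero. In general, the flow of $w+\sum a_k\xi_k$ is governed by a transcendental curve in $S\times\Aut^0(M)$. We replace this curve by an algebraic curve in its Zariski closure. This produces an algebraically integrable foliation of rank one with $\kappa\leq1$. A non-contracted component of $\Theta$ would force it to have $\nu\geq2$, contradicting \cite{LX25}. We never run a minimal model program for $\Ff$ or resolve its singularities.

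\medskip

\noindent\textit{Structure of the paper.} Section \ref{sec: prelim} fixes notation and states the results that we quote. Section \ref{sec: elementary} constructs the map $\mu$, and Section \ref{sec: poles} treats the poles of vector fields. Theorems \ref{thm: main} and \ref{thm: albanese} are proved in Section \ref{sec: abundance}, and Theorem \ref{thm: counterexample} in Section \ref{sec: example}.

\section{Preliminaries}\label{sec: prelim}

Our terminology is that of \cite{KM98} for the minimal model program and of \cite[Section 2]{LX25} for foliations. A point is \emph{very general} if it lies outside a countable union of proper closed subsets.

\subsection{Foliations and vector fields}

We use the same letter for a foliation and for its transforms on birational models and finite covers. For a prime divisor $E$ over $X$, we put $\epsilon_\Ff(E)=0$ if $E$ is $\Ff$-invariant and $\epsilon_\Ff(E)=1$ otherwise. A foliated triple $(X,\Ff,B)$, where $B\geq0$ and $K_\Ff+B$ is $\Rr$-Cartier, is \emph{lc} if $a(E,\Ff,B)\geq-\epsilon_\Ff(E)$ for all prime divisors $E$ on or over $X$.

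A rational vector field $v$ is \emph{regular along $E$} if it preserves the valuation ring $\Oo_{X,E}$ of $E$. It is \emph{logarithmic along $E$} if it is regular along $E$ and tangent to $E$. Equivalently, $\ord_E(v(g))\geq\ord_E(g)$ for all $g\in\Cc(X)$.

A regular vector field on a reduced scheme of finite type over $\Cc$ is tangent to every irreducible component and to the singular locus, and it lifts to the normalization. This can be seen from its local flow; see also \cite{Sei66}.

\begin{lem}\label{lem: log lift}
Let $f\colon X\dashrightarrow Y$ be a dominant map of normal varieties and $E$ a prime divisor on $X$ which dominates a prime divisor $E_Y$ on $Y$. Then $df\colon T_X(-\log E)\to f^*T_Y(-\log E_Y)$ is surjective at the generic point of $E$. In particular, if $f$ is generically finite, a rational vector field on $Y$ is logarithmic along $E_Y$ if and only if its lift is logarithmic along $E$.
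\end{lem}
\begin{proof}
At a general point of $E$, there are analytic coordinates in which $E=\{z_1=0\}$ and $f(z_1,\dots,z_n)=(z_1^e,z_2,\dots,z_m)$.
\end{proof}

If $f$ is generically finite, every prime divisor on $X$ dominates a prime divisor on some birational model of $Y$ (cf. \cite[Lemma 2.45]{KM98}). The next lemma is standard in differential algebra.

\begin{lem}\label{lem: constants}
Let $\Ll$ be a field with a set of derivations, $C$ their field of constants, and $V$ a $C$-vector space. Every $\Ll$-subspace of $\Ll\otimes_CV$ which is stable under the derivations is spanned by elements of $V$.
\end{lem}
\begin{proof}
Fix a basis of $V$. The subspace is spanned by its non-zero elements of minimal support, and we may scale each of these so that one coordinate is $1$. The derivatives of such an element have smaller support, so they vanish.
\end{proof}

\subsection{Iitaka dimensions and abundance}

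We write $\kappa_\iota$ for the invariant Iitaka dimension and $\nu$ for Nakayama's numerical dimension $\kappa_\sigma$. We have $\kappa_\iota=\kappa$ for $\Qq$-divisors and for effective $\Rr$-divisors. If $D\sim_\Rr Q\geq0$, we let $k(D)\subset\Cc(X)$ be the field generated by the rational functions with poles in $\Supp Q$. It does not depend on $Q$, since two $\Rr$-linearly equivalent effective divisors can be perturbed to $\Qq$-linearly equivalent ones with the same supports.

We use the following facts freely; see \cite[II.3, V.1, V.2]{Nak04} and \cite[Section 2]{HH20}.

\begin{lem}\label{lem: iitaka}
The following hold for $\Rr$-Cartier $\Rr$-divisors on normal projective varieties.
\begin{enumerate}
\item $\kappa_\iota\leq\nu$. Both are invariant under $\Rr$-linear equivalence, under surjective pullback, and under adding an effective exceptional divisor to a birational pullback. Neither decreases if we add an effective divisor or push forward by a birational contraction.
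\item If $\kappa_\iota(D)\geq0$, then $k(D)$ is algebraically closed in $\Cc(X)$ and has transcendence degree $\kappa_\iota(D)$. If $X\to S$ is a contraction with $\Cc(S)=k(D)$ and $W$ is a very general fiber, then $\kappa_\iota(D|_W)=0$.
\item For any contraction $X\to S$ with very general fiber $W$, we have $\nu(D)\leq\nu(D|_W)+\dim S$.
\end{enumerate}
\end{lem}

\begin{lem}\label{lem: very exceptional}
Let $W\to V$ be a contraction of normal projective varieties and $Q\geq0$ a vertical $\Rr$-Cartier $\Rr$-divisor on $W$. Suppose that every prime divisor on $V$ is the image of a prime divisor on $W$ which is not a component of $Q$. Then $\nu(Q)=0$.
\end{lem}
\begin{proof}
The hypothesis says that $Q$ is very exceptional over $V$. It is preserved by pullback to a resolution, so we may assume that $W$ is smooth. Let $N_\sigma(Q)$ be the negative part of the Nakayama--Zariski decomposition. Then $Q-N_\sigma(Q)$ is effective and very exceptional. It is also movable, hence nef on the very general curves of each prime divisor. By the negativity lemma for very exceptional divisors \cite[Lemma 3.3]{Bir12}, it is zero. Therefore $\nu(Q)=0$ by \cite[V.1.12]{Nak04}.
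\end{proof}

\begin{conj}[Abundance]\label{conj: abundance}
Every projective klt pair $(X,B)$ satisfies $\kappa_\iota(K_X+B)=\nu(K_X+B)$.
\end{conj}

\subsection{Birational invariants of foliations}

\begin{defn}\label{defn: birational}
Let $\Ff$ be a foliation on a normal projective variety $X$. A \emph{boundary} is an $\Rr$-divisor $B$ such that $0\leq\mult_EB\leq\epsilon_\Ff(E)$ for all prime divisors $E$ on $X$. For a birational morphism $X'\to X$ from a normal projective variety, let $B_{X'}$ be the sum of the strict transform of $B$ and all non-invariant exceptional prime divisors, and put
$$L_{X'}:=K_\Ff+B_{X'}.$$
We call $X'$ a \emph{model} if $L_{X'}$ is $\Rr$-Cartier. We define $\bar\kappa(\Ff,B)$ and $\bar\nu(\Ff,B)$ to be the minima of $\kappa_\iota(L_{X'})$ and of $\nu(L_{X'})$ over all models.
\end{defn}

If $X''$ dominates $X'$, then $L_{X''}$ pushes forward to $L_{X'}$. So both minima are attained on all sufficiently high models, and $\bar\kappa\leq\bar\nu$.

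\begin{lem}\label{lem: invariance}
Let $X,\Ff,B$ be as in Definition \ref{defn: birational}.
\begin{enumerate}
\item If $(X,\Ff,B)$ is lc, then $\bar\kappa(\Ff,B)=\kappa_\iota(K_\Ff+B)$ and $\bar\nu(\Ff,B)=\nu(K_\Ff+B)$.
\item Let $\tau\colon X^\dagger\to X$ be a finite cover by a normal variety such that every non-invariant prime divisor over $X^\dagger$ has ramification index one. Then $\tau^*B$ is a boundary, and $(X^\dagger,\Ff,\tau^*B)$ has the same $\bar\kappa$ and $\bar\nu$ as $(X,\Ff,B)$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Each $L_{X'}$ is the sum of the pullback of $K_\Ff+B$ and an effective exceptional divisor.

(2) Let $X'$ be a model of $X$ and $X'^\dagger$ its normalization in $\Cc(X^\dagger)$. Invariant divisors do not contribute to the foliated Riemann--Hurwitz formula \cite[Lemma 3.4]{Dru21}. Hence $L_{X'^\dagger}$ is the pullback of $L_{X'}$. Every model $Z$ of $X^\dagger$ is dominated by some $X'^\dagger$: choose $X'$ which flattens $Z\to X$.
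\end{proof}

\subsection{Algebraically integrable foliations}

A projective triple $(X,\Gg,\Delta)$ is \emph{foliated log smooth} if $X$ has quotient singularities, $\Gg$ is induced by an equidimensional toroidal contraction $f\colon(X,\Sigma_X)\to(Y,\Sigma_Y)$ onto a log smooth pair, and $\Supp\Delta\subset\Sigma_X$. By \cite{AK00} (see \cite[Theorem 2.2]{ACSS21}), any algebraically integrable foliation can be put in this form. Moreover, we may require that $X$ and $Y$ dominate given birational models, and that $\Sigma_X$ contains the exceptional divisors and the transform of a given divisor. This structure is preserved by restriction over a general fiber of a contraction $Y\to S$.

The following is the form in which we use the theorem of Liu and Xu.

\begin{thm}[{\cite[Theorem 3.7]{LX25}}]\label{thm: LX}
Suppose that Conjecture \ref{conj: abundance} holds in dimension $d$. Let $(X,\Gg,\Delta)$ be foliated log smooth, with contraction $f\colon X\to Y$ and $\rk\Gg\leq d$. Suppose that $\Delta$ is horizontal with coefficients in $[0,1]$, and that $J:=K_\Gg+\Delta$ is pseudo-effective on a very general fiber of $f$. Then:
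\begin{enumerate}
\item $\kappa_\iota(J)=\nu(J)\geq0$.
\item There is a birational contraction $\psi\colon X\dashrightarrow X'$ over $Y$ such that $X'$ is projective and $\Qq$-factorial, $\psi_*J$ is nef, and $\psi$ is $J$-negative.
\end{enumerate}
\end{thm}

Here \emph{$J$-negative} means that, on a common resolution $p\colon\tilde X\to X$, $q\colon\tilde X\to X'$, we have $p^*J=q^*\psi_*J+F$, where $F\geq0$ is $q$-exceptional and $\Supp p_*F$ is the union of the divisors contracted by $\psi$.

To match this with the cited statement, note that the triple is lc and ACSS (\cite[Lemma 3.1]{ACSS21}, \cite[Section 7]{CHLX23}). By \cite[Theorem 3.7]{LX25}, $J$ is abundant and a $J$-MMP with scaling of an ample divisor terminates. As in the proof given there, all its steps are over $Y$ by \cite[Lemma 9.1.3]{CHLX23}. Our assumption on the fibers rules out a Mori fiber space.

\section{Elementary first integrals}\label{sec: elementary}

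In this section we turn elementary integrability into a geometric condition. Let $\Ff$ be a foliation of corank $q$ on a normal projective variety $X$, and put $\Kk:=\Cc(X)$. K\"ahler differentials are taken over $\Cc$. We write $\Nn\subset\Omega_\Kk$ for the $q$-dimensional space of rational $1$-forms which vanish on $T_\Ff$.

\subsection{Liouville's principle}

\begin{defn}\label{defn: elementary}
Let $U$ be a connected Euclidean open subset of the smooth locus of $X$. Consider a tower $\Kk=\Kk_0\subset\dots\subset\Kk_n$ of fields of meromorphic functions on $U$. The tower is \emph{elementary} if each $\Kk_i/\Kk_{i-1}$ is either finite or of the following type. There are a smooth affine variety $A$, closed regular $1$-forms $\gamma_1,\dots,\gamma_m$ generating $\Omega^1_A$, and holomorphic maps $x\colon U\to\Cc^m$ and $y\colon U\to A$, such that
\begin{itemize}
\item $dx_j=y^*\gamma_j$ for all $j$,
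\item $\Kk_i$ is generated over $\Kk_{i-1}$ by the coordinates of $x$ and $y$, and
\item either all coordinates of $x$ or all coordinates of $y$ lie in $\Kk_{i-1}$.
\end{itemize}
The tower is \emph{Liouvillian} if each $\Kk_i/\Kk_{i-1}$ is either finite or generated by one function $g$ such that $dg$ or $dg/g$ lies in $\Kk_{i-1}\otimes_\Kk\Omega_\Kk$.

We say that $\Ff$ is \emph{elementarily} (resp. \emph{Liouvillian}) \emph{integrable} if some elementary (resp. Liouvillian) tower contains first integrals $h_1,\dots,h_q$ of $\Ff$ with $dh_1\wedge\dots\wedge dh_q\neq0$.
\end{defn}

Taking $A=\Cc^*$ and $\gamma_1=dy/y$ gives logarithms and exponentials. Open subsets of abelian varieties give abelian functions. Primitives of arbitrary closed rational $1$-forms are included, since such a form can be completed to a generating set by exact forms.

\begin{prop}\label{prop: liouville}
If $\Ff$ is elementarily integrable, then there is a finite extension $\Kk'/\Kk$ such that $\Kk'\otimes\Nn$ is spanned by finitely many forms
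\begin{equation}\label{eq: theta}
\theta_j=\sum_{i\in I_j}c_i\omega_i,
\end{equation}
where the $\omega_i\in\Omega_{\Kk'}$ are closed and the $c_i\in\Kk'$ are first integrals of $\Ff$. Moreover, $\Kk'$ can be chosen so that every non-invariant prime divisor of $\Kk'$ has ramification index one over $\Kk$.
\end{prop}
\begin{proof}
\noindent\textbf{Step 1.} We first find such forms over the top field $\Ll$ of the tower.

Write $\mathbf d\colon\Ll\to\Omega_\Ll$ for the universal derivation. Let $\delta$ be the $\Ll$-linear map from $\Omega_\Ll$ to meromorphic $1$-forms on $U$ such that $\delta(\mathbf dg)=dg$. It is injective on $\Ll\otimes\Omega_\Kk$. Let $\mathcal I\subset\Omega_\Ll$ be the span of the K\"ahler differentials $\mathbf dx_j-y^*\gamma_j$ attached to all steps of the tower. These are closed and lie in $\ker\delta$. Those attached to the $i$-th step span $\Omega_{\Kk_i/\Kk_{i-1}}$. Hence
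$$\Omega_\Ll=\mathcal I\oplus(\Ll\otimes\Omega_\Kk),$$
and $\delta$ is the second projection. In particular, rational vector fields on $X$ act on $\Ll$.

The space $\tilde\Nn:=\mathcal I\oplus(\Ll\otimes\Nn)$ is spanned by $\mathcal I$ and $\mathbf dh_1,\dots,\mathbf dh_q$. So it has a basis $\tilde\omega_1,\dots,\tilde\omega_m$ of closed forms. Let $v$ be a rational vector field tangent to $\Ff$. It annihilates $\tilde\Nn$, so the Lie derivatives $\mathcal L_v\tilde\omega_i$ vanish by Cartan's formula. Since $\Ff$ is involutive, $\mathcal L_v$ preserves $\Ll\otimes\Nn$. Let $C_\Ll\subset\Ll$ be the field of first integrals, and let $n_1,\dots,n_q$ be a basis of $\Nn$. Lemma \ref{lem: constants} gives identities
\begin{equation}\label{eq: identity}
\sum_i\tilde c_{ji}\tilde\omega_i=\sum_kb_{jk}n_k\quad(1\leq j\leq q),\qquad\tilde c_{ji}\in C_\Ll,\quad(b_{jk})\in\mathrm{GL}_q(\Ll).
\end{equation}

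\medskip

\noindent\textbf{Step 2.} Next we specialize \eqref{eq: identity} to a finite extension of $\Kk$.

Let $C:=C_\Ll\cap\Kk$. The $\Kk$-linear relations among given elements of $C_\Ll$ form a space to which Lemma \ref{lem: constants} applies. Hence $\Kk$ and $C_\Ll$ are linearly disjoint over $C$. Elements of the algebraic closure $\bar C\subset\bar\Kk$ are first integrals, so $\Kk$ and $\bar C$ are linearly disjoint over $C$ as well.

Choose a finitely generated $\Kk$-algebra $R\subset\Ll$ containing all $\tilde c_{ji}$, all $b_{jk}$ and $\det(b_{jk})^{-1}$. We take it so large that the $\tilde\omega_i$ come from closed elements of $\Omega_R$ satisfying \eqref{eq: identity}. Put $R_0:=C[\tilde c_{ji}]$, so that $\Kk\otimes_CR_0\subset R$. By Chevalley's theorem, there is $0\neq g\in\Kk\otimes_CR_0$ such that every $\Kk$-homomorphism $\Kk\otimes_CR_0\to\bar\Kk$ which does not kill $g$ extends to $R$.

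Write $g=\sum e_a\otimes g_a$, with the $e_a$ linearly independent over $C$ and $g_1\neq0$. Choose a $C$-homomorphism $R_0\to\bar C$ which does not kill $g_1$. By linear disjointness, the induced map does not kill $g$. We obtain a $\Kk$-homomorphism $R\to\bar\Kk$ sending every $\tilde c_{ji}$ into $\bar C$. Applying it to \eqref{eq: identity} gives forms \eqref{eq: theta} over a finite extension $\Kk'$, which we may take to be Galois.

\medskip

\noindent\textbf{Step 3.} Finally we remove the ramification along non-invariant divisors.

Let $C'\subset\Kk'$ be the field of first integrals, $f_1,\dots,f_e$ a transcendence basis of $C'/\Cc$, and $\Xi:=df_1\wedge\dots\wedge df_e$. Since $dc_i\wedge\Xi=0$, the forms $\theta_j\wedge\Xi$ are closed. Their contraction with any vector field tangent to $\Ff$ is zero.

Let $E'$ be a non-invariant prime divisor of $\Kk'$, lying over a divisor $E$ on a birational model of $X$. At a general point of $E$, choose analytic coordinates $(t,z)$ such that $E=\{t=0\}$ and $\partial_t$ is tangent to $\Ff$. The cover is locally given by $t=\tau^l$, and the inertia group of $E'$ multiplies $\tau$ by roots of unity. Elements of $C'$ do not depend on $\tau$. By Cartan's formula, the forms $\theta_j\wedge\Xi$ involve neither $\tau$ nor $d\tau$. So all of these are fixed by the inertia group.

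Let $G\subset\operatorname{Gal}(\Kk'/\Kk)$ be generated by the inertia groups of all non-invariant prime divisors. Then $G$ fixes $C'$ and each $\theta_j\wedge\Xi$. The $G$-average $\bar\theta_j$ of $\theta_j$ therefore has the form \eqref{eq: theta} over $\Kk'^G$, and $\bar\theta_j\wedge\Xi=\theta_j\wedge\Xi$. Thus the $\bar\theta_j$, together with $df_1,\dots,df_e$, span $\Kk'^G\otimes\Nn$. The field $\Kk'^G$ has all the required properties.
\end{proof}

The functions $c_i$ and $\sum_{i\in I_j}c_i\int\omega_i$ are first integrals whose differentials span the conormal space. So elementary integrability, even in our wide sense, implies Liouvillian integrability.

\subsection{Logarithmic presentations}

\begin{defn}\label{defn: presentation}
A \emph{logarithmic presentation} of $\Ff$ consists of
\begin{itemize}
\item a projective resolution $X_1\to X$ and an $\Ff$-invariant simple normal crossing divisor $D$ on $X_1$,
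\item a rational map $\mu\colon X_1\dashrightarrow M$, not necessarily dominant, to a smooth projective variety, and
\item forms $\eta_1,\dots,\eta_n\in H^0(X_1,\Omega^1_{X_1}(\log D))$ and vector fields $\xi_1,\dots,\xi_n\in H^0(M,T_M)$,
\end{itemize}
such that the following hold for every rational vector field $v$ on $X_1$.
\begin{enumerate}
\item If $d\mu(v)=0$, then $v$ is tangent to $\Ff$ and $\eta_k(v)=0$ for all $k$.
\item If $v$ is tangent to $\Ff$, then $d\mu(v)=\sum_k\eta_k(v)\,\xi_k\circ\mu$.
\end{enumerate}
\end{defn}

The forms $\eta_k$ are automatically closed \cite[3.2.14]{Del71}.

\begin{prop}\label{prop: presentation}
Suppose that $\Nn$ is spanned by forms \eqref{eq: theta} with $\Kk'=\Kk$. Then $\Ff$ has a logarithmic presentation.
\end{prop}
\begin{proof}
We may assume that the index sets $I_j$ are disjoint and that, for each $j$, the $c_i$ with $i\in I_j$ are linearly independent over $\Cc$. Choose a resolution $X_1$ on which the poles of all $\omega_i$ lie in a simple normal crossing divisor $D^+$. Let $D$ be the invariant part of $D^+$.

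Let $E$ be a component of $D^+-D$. Through a general point of $E$ there is a disc which is tangent to $\Ff$ and transverse to $E$, and such discs fill an open set. On each of them $\theta_j$ vanishes and the $c_i$ are constant. Taking residues, we get $\sum_{i\in I_j}c_i\Res_E\omega_i=0$. Residues of closed forms are complex numbers, so $\Res_E\omega_i=0$ for all $i$. Hence the class of $\omega_i$ in $H^1(X_1\setminus D^+,\Cc)$ comes from $H^1(X_1\setminus D,\Cc)$.

Let $a\colon X_1\setminus D\to A$ be the quasi-Albanese map. Here $A$ is a semi-abelian variety, $a^*$ is an isomorphism on $H^1(-,\Cc)$, and invariant $1$-forms pull back to sections of $\Omega^1_{X_1}(\log D)$ \cite{Iit76}. Let $\partial_1,\dots,\partial_n$ be a basis of invariant vector fields on $A$, and let $\eta_1,\dots,\eta_n$ be the pullbacks of the dual forms. Let $\bar A$ be a smooth projective equivariant compactification of $A$ with simple normal crossing boundary $D_A$. The $\partial_k$ extend to sections of $T_{\bar A}(-\log D_A)$.

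By \cite[3.1]{Del71}, we have $H^1(A,\Cc)=\mathbb H^1(\bar A,\Omega^\bullet_{\bar A}(\log D_A))$. So, on an affine open cover $\{U_\lambda\}$ of $\bar A$, the class of $\omega_i$ is represented by closed logarithmic forms $\beta_{i,\lambda}$ and a cocycle of regular functions $h_{i,\lambda\lambda'}$ such that
$$\beta_{i,\lambda}-\beta_{i,\lambda'}=dh_{i,\lambda\lambda'}.$$
Fix a chart $U_0$ which meets the image of $a$. By the algebraic de Rham theorem \cite{Gro66}, $\omega_i=a^*\beta_{i,0}+dg_i$ for some $g_i\in\Kk$.

Let $\mathcal V\to\bar A$ be the vector bundle with linear fiber coordinates $(x_i,y_{j,\lambda})$ over $U_\lambda$, where the $x_i$ are global and
$$y_{j,\lambda'}=y_{j,\lambda}+\sum_{i\in I_j}h_{i,\lambda\lambda'}x_i.$$
Lift $\partial_k$ to a vector field $\xi_k$ on $\mathcal V$ by setting
$$\xi_k(x_i)=0,\qquad\xi_k(y_{j,\lambda})=-\sum_{i\in I_j}\beta_{i,\lambda}(\partial_k)x_i.$$
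These formulas are regular and agree on overlaps. They are linear in the fiber coordinates, so $\xi_k$ extends to the projective completion $M$ of $\mathcal V$. Let $\mu\colon X_1\dashrightarrow M$ be the lift of $a$ given by $x_i=c_i$ and $y_{j,0}=\sum_{i\in I_j}c_ig_i$.

If $v$ is a rational vector field with $v(c_i)=0$ for all $i$, then
$$v(y_{j,0}\circ\mu)=\theta_j(v)-\sum_{i\in I_j}c_i\,(a^*\beta_{i,0})(v).$$
If $d\mu(v)=0$, this gives $\theta_j(v)=0$ for all $j$, and we also have $da(v)=0$. This proves (1). If $v$ is tangent to $\Ff$, then $v(c_i)=\theta_j(v)=0$. Since $da(v)=\sum\eta_k(v)\partial_k$, the same formula proves (2).
\end{proof}

\section{Poles of vector fields}\label{sec: poles}

This section is devoted to Proposition \ref{prop: poles}. Theorem \ref{thm: LX} is used here only with $d=1$, where its hypothesis is trivially satisfied.

\subsection{Covers of products}

\begin{lem}\label{lem: product}
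Let $P$ be a smooth quasi-projective variety and $u$ a regular vector field on $P$ with no non-constant rational first integral. Let $V$ be a smooth projective variety, $\rho\colon Z\to P\times V$ a projective, surjective, generically finite morphism from a normal variety, and $\Theta\geq0$ a Cartier divisor on $Z$. Suppose that:
\begin{enumerate}
\item the lift $\hat u$ of $(u,0)$ to $Z$ is regular outside $\Theta$, and
\item for very general $p\in P$, the restriction of $\Theta$ to each component of the fiber $Z_p$ has Iitaka dimension zero.
\end{enumerate}
Then no component of $\Theta$ maps onto a divisor of $P\times V$ which dominates both $P$ and $V$.
\end{lem}
\begin{proof}
We are free to shrink $P$. So we may assume that $T_P$ has a basis $u_1,\dots,u_m$ and that $Z\to P$ is flat with normal fibers. We may also assume that no component of a fiber lies in $\Theta$ or in the non-\'etale locus of $\rho$.

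\medskip

\noindent\textbf{Step 1.} We show that, after shrinking $P$, the lifts $\hat u_i$ of all the $(u_i,0)$ are regular outside $\Theta$.

Since $Z$ is normal, it is enough to check regularity along each prime divisor $E\not\subset\Theta$ which dominates $P$. By (1), $\hat u$ is regular along $E$.

Suppose that $\hat u$ is not tangent to $E$. Its local flow moves a general point of $E$ to a point where $\rho$ is \'etale. As $\rho$ commutes with the flows of $\hat u$ and $(u,0)$, it is \'etale at the general point of $E$. Hence each $\hat u_i$ is regular along $E$.

Suppose now that $\hat u$ is logarithmic along $E$. For $l\in\mathbb Z$, put
$$A_l:=\{g\in\Cc(P)\otimes_\Cc\Cc(V)\mid\ord_Eg\geq l\}.$$
This is a $\Cc(P)$-subspace, because $E$ dominates $P$, and it is stable under $u$. By Lemma \ref{lem: constants}, it is spanned by elements of $\Cc(V)$. So it is stable under every $u_i$. Thus $\ord_E(u_i(g)/g)\geq0$ for all non-zero $g\in\Cc(P)\otimes\Cc(V)$, and therefore for all non-zero $g\in\Cc(P\times V)$. By Lemma \ref{lem: log lift}, $\hat u_i$ is logarithmic along $E$.

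\medskip

\noindent\textbf{Step 2.} We replace $P$ by an algebraic curve.

Suppose that a component $E$ of $\Theta$ maps onto a divisor $E_0$ which dominates both factors. In particular, $\dim V\geq1$. Let $(p,y)$ be a very general point of $E_0$. Then $\rho$ is finite over $(p,y)$, and $E_0\to V$ is smooth at $(p,y)$. So there is a smooth locally closed curve $c\subset P$ through $p$ such that $c\times\{y\}$ is transverse to $E_0$ at $(p,y)$. The component of $E_0\cap(c\times V)$ through $(p,y)$ dominates $V$. It also dominates $c$, since $\{p\}\times V\not\subset E_0$. Choose a prime divisor $E_c\subset E$ of the normal scheme $Z\times_Pc$ lying over this component, and let $Z_c$ be the connected component of $Z\times_Pc$ containing $E_c$.

Then $Z_c\to c\times V$ is generically finite. By Step 1, local vector fields on $c$ lift to regular vector fields on $Z_c\setminus\Theta$. Since $p$ is very general, condition (2) holds over a very general point of $c$.

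\medskip

\noindent\textbf{Step 3.} We obtain a contradiction from abundance in rank one.

Let $\bar c$ be the smooth completion of $c$ and $A$ a reduced divisor of degree $3$ on $\bar c$, so that $K_{\bar c}+A$ is ample. Let $\Gg$ be the rank one foliation induced by $Z_c\to V$. Choose a projective birational model $T$ which dominates a compactification of $Z_c$, has a morphism $r\colon T\to\bar c$, and makes $(T,\Gg,\Delta)$ foliated log smooth. Here $\Delta$ is the part of $E_T+r^{-1}(A)_{\mathrm{red}}$ which dominates $V$, and $E_T$ is the strict transform of $E_c$. Let $f\colon T\to V'$ be the associated contraction.

Sections of $\Omega^1_{\bar c}(\log A)$ pull back to logarithmic forms, and $f$-vertical divisors are $\Gg$-invariant. Restricting these forms to $T_\Gg$ thus gives a non-zero map $r^*\Oo_{\bar c}(K_{\bar c}+A)\to\Oo_T(K_\Gg+\Delta)$. Let $R$ be its zero divisor. Then
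$$J:=K_\Gg+\Delta\sim r^*(K_{\bar c}+A)+R,\qquad R\geq E_T.$$
Consider a prime divisor on $T$ which dominates $\bar c$, is not exceptional over $Z_c$, and does not lie over $\Theta$. Along it, a local generator of $T_c$ lifts to a regular section of $T_\Gg$. So it is not a component of $R$. By (2) and Lemma \ref{lem: iitaka}(1), $R$ has Iitaka dimension zero on the components of a very general fiber of $r$. Therefore $0\leq\kappa(J)\leq1$.

By Theorem \ref{thm: LX}, we have $\nu(J)\leq1$, and there is a $J$-negative map $\psi\colon T\dashrightarrow T'$ over $V'$ with $J':=\psi_*J$ nef. Let $H$ be ample on $T'$ and put $n:=\dim T\geq2$. Then $J'^2\cdot H^{n-2}=0$.

The general fibers of $f$ are curves, so $\psi$ is an isomorphism over the generic point of $V'$. In particular, $E':=\psi_*E_T\neq0$. Put $\Phi:=\psi_*r^*(K_{\bar c}+A)$. A multiple of $\Phi$ moves in a linear system without fixed components, and the general member meets $E'$ because $E_T$ dominates $\bar c$. Hence $\Phi\cdot F\cdot H^{n-2}\geq0$ for every effective divisor $F$, with strict inequality for $F=E'$. Since $J'\sim\Phi+\psi_*R$ is nef, we get
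$$J'^2\cdot H^{n-2}\geq J'\cdot\Phi\cdot H^{n-2}\geq E'\cdot\Phi\cdot H^{n-2}>0,$$
a contradiction.
\end{proof}

\subsection{Vector fields with rigid poles}

\begin{prop}\label{prop: poles}
Let $h\colon Y\to S$ be a smooth projective morphism with connected fibers onto a smooth quasi-projective variety. Let $\mu\colon Y\to M$ be a morphism to a smooth projective variety such that $\phi:=(h,\mu)\colon Y\to S\times M$ is generically finite onto its image. Let $\Theta$ be a reduced divisor on $Y$ whose components dominate $S$, and let $v$ be a regular vector field on $Y\setminus\Theta$. Suppose that:
\begin{enumerate}
\item $\kappa(\Theta|_{Y_s})=0$ for very general $s\in S$, and
\item $d\phi(v)=\tilde v\circ\phi$, where $\tilde v=w+\sum a_k\xi_k$ with $w\in H^0(S,T_S)$, $a_k\in H^0(S,\Oo_S)$ and $\xi_k\in H^0(M,T_M)$.
\end{enumerate}
Then $v$ is logarithmic along every component $E$ of $\Theta$ such that $\dim\phi(E)=\dim E$.
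\end{prop}
\begin{proof}
Put $Y_0:=\phi(Y)$ and $E_0:=\phi(E)$. By (2), $\tilde v$ is tangent to $Y_0$. Suppose that $v$ is not logarithmic along $E$.

\medskip

\noindent\textbf{Step 1.} We choose a base point.

The vector field $\tilde v$ is not tangent to $E_0$. Otherwise, its lift to the normalization of $Y_0$ would be logarithmic along the image of $E$, contrary to Lemma \ref{lem: log lift}. In particular, $E_0$ is not a component of the singular locus of $Y_0$.

Let $y\in E$ be a very general point, and put $s:=h(y)$ and $V:=Y_s$. Then $s$ is very general in $S$. At $\phi(y)$, both $Y_0$ and $E_0$ are smooth, and $\tilde v$ is transverse to $E_0$ in $Y_0$. Over a neighborhood of $\phi(y)$, the morphism $Y\to Y_0$ is finite, and hence flat.

\medskip

\noindent\textbf{Step 2.} We describe the flow of $\tilde v$ by an algebraic map.

The group $\mathbf G:=\Aut^0(M)$ is algebraic, with Lie algebra $H^0(M,T_M)$. Let $\xi_k^R$ be the right-invariant vector field on $\mathbf G$ defined by $\xi_k$. Consider the vector field $u:=w+\sum a_k\xi_k^R$ on $S\times\mathbf G$. Let $P$ be the smooth locus of the Zariski closure of the integral curve of $u$ through $p_0:=(s,1)$. The vector field $u$ is tangent to this closure and to its singular locus. So the integral curve lies in $P$, and in particular $p_0\in P$. As this curve is Zariski dense, $u|_P$ has no non-constant rational first integral.

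Define
$$\Psi\colon P\times V\to S\times M,\qquad\Psi((s',g),y'):=(s',g\cdot\mu(y')).$$
Then $d\Psi(u,0)=\tilde v\circ\Psi$ and $\Psi(p_0,-)=\phi|_V$. Since $\tilde v$ is tangent to $Y_0$, we have $\Psi(\{p\}\times V)\subset Y_0$ for $p$ on the integral curve, and hence for all $p\in P$.

Near $(p_0,y)$, the set $\Psi^{-1}(E_0)$ is defined by one equation, whose derivative along $(u,0)$ does not vanish. So its component $F_0$ through $(p_0,y)$ is a divisor which dominates $V$. It also dominates $P$. Indeed, otherwise it would contain $\{p_0\}\times V$ and we would have $\phi(V)\subset E_0$, which is impossible for a general fiber $V$.

\medskip

\noindent\textbf{Step 3.} We apply Lemma \ref{lem: product}.

The fiber product $Z_1:=(P\times V)\times_{Y_0}Y$ is finite and flat over a neighborhood of $(p_0,y)$. Since $E\to E_0$ is surjective, $Z_1$ contains a subvariety $F$ which maps onto $F_0$ and into $E$. Let $Z$ be the normalization of an irreducible component of $Z_1$ containing $F$, with projections $\rho\colon Z\to P\times V$ and $\pi\colon Z\to Y$. By flatness, $\rho$ is surjective and generically finite. The image of $\Psi$ contains $\phi(V)$, which does not lie in $\phi(\Theta)$. So $\pi^*\Theta$ is a well-defined effective Cartier divisor, and one of its components maps onto $F_0$.

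The vector field $(u,0,v)$ on $P\times V\times(Y\setminus\Theta)$ is tangent to $Z_1$. It therefore induces a regular vector field on $Z\setminus\pi^{-1}(\Theta)$, which lifts $(u,0)$. This is condition (1) of Lemma \ref{lem: product}.

Let $p=(s',g)\in P$ be very general. The points of $S$ where our hypothesis (1) fails lie in a countable union of closed subsets not containing $s$. The preimages of these subsets in $P$ do not contain $p_0$, so $\kappa(\Theta|_{Y_{s'}})=0$. Each component of $Z_p$ is generically finite over $V$, and $\Psi(p,-)=(s',g\circ\mu|_V)$ is generically finite onto its image. As $\phi\circ\pi=\Psi\circ\rho$ and $\dim Y_{s'}=\dim V$, each component of $Z_p$ maps onto $Y_{s'}$. So condition (2) of Lemma \ref{lem: product} holds for $\pi^*\Theta$. The existence of $F_0$ contradicts that lemma.
\end{proof}

\section{Abundance of elementarily integrable foliations}\label{sec: abundance}

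Both Theorem \ref{thm: main} and Theorem \ref{thm: albanese} will be deduced from the following statement.

\begin{thm}\label{thm: presentation abundance}
Suppose that Conjecture \ref{conj: abundance} holds in dimension $d$. Let $\Ff$ be a foliation on a normal projective variety $X_0$ and let $B$ be a boundary. Suppose that $\Ff$ has a logarithmic presentation such that the general fibers of $\mu$ have dimension $\leq d$. Then $\bar\kappa(\Ff,B)=\bar\nu(\Ff,B)$.
\end{thm}

\subsection{A formula for the canonical divisor}

\begin{nota}\label{nota: adapted}
We keep the data of Theorem \ref{thm: presentation abundance} and Definition \ref{defn: presentation}. Let $X_2$ be a model of $X_0$, and let $S$ be a smooth projective variety whose function field is a subfield of $\Cc(X_0)$, algebraically closed in $\Cc(X_0)$. Let $\Gg$ be the foliation induced by $X_0\dashrightarrow S\times M$. Then $\rk\Gg\leq d$.

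Choose a model $X$ which dominates $X_1$ and $X_2$, such that $(X,\Gg,B_X)$ is foliated log smooth with contraction $f\colon X\to Y$. We arrange that the induced maps $h\colon Y\to S$ and $\mu\colon Y\to M$ are morphisms. Then $\phi:=(h,\mu)$ is generically finite onto its image. Write $B_X=B^h+B^v$ for the decomposition into $f$-horizontal and $f$-vertical parts.

By Definition \ref{defn: presentation}(1), $\Gg\subset\Ff$. So $\Ff=f^{-1}\Hh$ for a foliation $\Hh$ on $Y$ (cf. \cite[Lemma 6.7]{AD13}). The forms $\eta_k$ are closed and vanish on $T_\Gg$, so they come from $Y$. Let $\Lambda$ be the finite set of rational $1$-forms on $Y$ consisting of the $\eta_k$ and the differentials of a transcendence basis of $\Cc(S)$.

By Definition \ref{defn: presentation}(2), a vector field tangent to $\Hh$ and killed by $\Lambda$ is killed by $d\phi$, so it is zero. We can therefore choose $\alpha_1,\dots,\alpha_r\in\Lambda$ which form a basis of $T_\Hh^*$ at the generic point. Let $v_1,\dots,v_r$ be the dual rational vector fields tangent to $\Hh$.
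\end{nota}

\begin{lem}\label{lem: formula}
In Notation \ref{nota: adapted}, there is an $f$-vertical $\Rr$-divisor $\Gamma$ such that
$$L_X\sim K_\Gg+B^h+\Gamma$$
and the following hold. Let $E$ be an $f$-vertical prime divisor which dominates $S$, and let $E_Y$ be the prime divisor $f(E)$.
\begin{enumerate}
\item $\mult_E\Gamma\geq0$.
\item If $\mult_E\Gamma=0$, then all vector fields $v_l$, and all functions $\beta(v_l)$ with $\beta\in\Lambda$, are regular along $E_Y$.
\item If all $v_l$ are logarithmic along $E_Y$, then $\mult_E\Gamma=0$.
\end{enumerate}
\end{lem}
\begin{proof}
The sheaf $T_\Ff/T_\Gg$ is torsion free of rank $r$. The form $\alpha:=f^*(\alpha_1\wedge\dots\wedge\alpha_r)$ defines a non-zero rational section of $\det(T_\Ff/T_\Gg)^*=\Oo_X(K_\Ff-K_\Gg)$. Put $\Gamma:=\operatorname{div}(\alpha)+B^v$. At the generic point of a horizontal divisor, $f$ is smooth and $T_\Ff/T_\Gg=f^*T_\Hh$. Hence $\Gamma$ is vertical.

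We now work over $\Oo_{X,E}$. Put $b:=\mult_EB_X$ and $\epsilon:=\epsilon_\Ff(E)$. The module $T_\Ff(-\log E):=T_\Ff\cap T_X(-\log E)$ contains $T_\Gg$ and has colength $\epsilon$ in $T_\Ff$. Define
$$\mathcal T:=T_\Ff(-\log E)\ \text{ if }b=\epsilon,\qquad\mathcal T:=T_\Ff\ \text{ if }b<\epsilon.$$
Let $m$ be the order of $\alpha$ along $E$ as a section of $\det(\mathcal T/T_\Gg)^*$. In both cases, $\mult_E\Gamma=m+\{b\}$, where $\{b\}$ is the fractional part of $b$.

We claim that each $\beta\in\Lambda$ takes regular values on $\mathcal T$. The forms coming from $S$ are regular along $E$, since $E$ dominates $S$. The forms $\eta_k$ are logarithmic along $E$. If one of them has a pole, then $E$ is a component of $D$ or is exceptional over $X_1$. In either case $b=\epsilon$. This proves the claim. Hence $m\geq0$, and (1) follows.

If $\mult_E\Gamma=0$, then $m=0$. So the $\alpha_l$ form a basis of $(\mathcal T/T_\Gg)^*$, and each $v_l$ lifts to an element of $\mathcal T$. Since $\Oo_{X,E}\cap\Cc(Y)=\Oo_{Y,E_Y}$, we get (2).

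If all $v_l$ are logarithmic along $E_Y$, then they lift to $T_\Ff(-\log E)$ by Lemma \ref{lem: log lift}. The form $\alpha$ takes the value $1$ on these lifts, so $\mult_E\operatorname{div}(\alpha)+\epsilon\leq0$. As $b\leq\epsilon$, we get $\mult_E\Gamma\leq0$. Together with (1), this gives (3).
\end{proof}

\subsection{Proof of Theorem \ref{thm: presentation abundance}}

\begin{proof}[Proof of Theorem \ref{thm: presentation abundance}]
Write $\bar\kappa$ and $\bar\nu$ for the two invariants. We must show that $\bar\nu\leq\bar\kappa$. We may assume that $\bar\nu\geq0$, so that $L_{X'}$ is pseudo-effective for every model $X'$. In Notation \ref{nota: adapted}, the divisors $K_\Gg+B^h$ and $L_X$ are linearly equivalent on a general fiber of $f$, by Lemma \ref{lem: formula}. So for any choice of $X_2$ and $S$, Theorem \ref{thm: LX} gives
\begin{equation}\label{eq: N}
K_\Gg+B^h\sim_\Rr N\geq0,\qquad L_X\sim_\Rr Q:=N+\Gamma.
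\end{equation}

\medskip

\noindent\textbf{Step 1.} We prove non-vanishing and fix the Iitaka fibration.

Let $X_2$ be a model with $\kappa_\iota(L_{X_2})=\bar\kappa$. First take $S$ to be a point. Then $\Gamma\geq0$ by Lemma \ref{lem: formula}(1), so $\kappa_\iota(L_X)\geq0$. As $X$ dominates $X_2$, we get $\bar\kappa\geq0$.

From now on, we use Notation \ref{nota: adapted} and \eqref{eq: N} with $\Cc(S)=k(L_{X_2})$. Thus $\dim S=\bar\kappa$. We have $k(L_X)\subset k(L_{X_2})$. By the minimality of $\bar\kappa$, these fields have the same transcendence degree, so they are equal by Lemma \ref{lem: iitaka}(2).

Let $s\in S$ be very general, and let $W\subset X$ and $V\subset Y$ be the fibers over $s$. By Lemma \ref{lem: formula}(1), $\Gamma$ is effective over a dense open subset $S^\circ\subset S$, which we shrink whenever needed. By Lemma \ref{lem: iitaka}(2),
\begin{equation}\label{eq: kappa zero}
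\kappa(Q|_W)=0.
\end{equation}
By Lemma \ref{lem: iitaka}(3), it is enough to prove that $\nu(Q|_W)=0$.

\medskip

\noindent\textbf{Step 2.} We contract $N|_W$.

The triple $(W,\Gg|_W,B^h|_W)$ is foliated log smooth with contraction $W\to V$. Its log canonical divisor is $\Rr$-linearly equivalent to $N|_W$, and $\kappa(N|_W)=0$ by \eqref{eq: kappa zero}. Let $\psi\colon W\dashrightarrow W'$ be the birational contraction over $V$ given by Theorem \ref{thm: LX}. Then $\psi_*(N|_W)$ is effective, nef, and of numerical dimension zero, so it is zero. Since $\psi$ is $N|_W$-negative, the divisors contracted by $\psi$ are exactly the components of $N|_W$.

Every prime divisor on $V$ is the image of a prime divisor on $W'$. Consequently,
\begin{equation}\label{eq: no fiber}
\Supp(N|_W)\text{ does not contain the preimage of any prime divisor on }V.
\end{equation}

\medskip

\noindent\textbf{Step 3.} We study the fibers of $f$ which are contained in $\Supp Q$.

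Put
$$\Sigma:=\{y\in h^{-1}(S^\circ)\mid f^{-1}(y)\subset\Supp Q\}.$$
The morphism $f$ is equidimensional onto a smooth variety, so it is open. Hence $\Sigma$ is a proper closed subset of $h^{-1}(S^\circ)$. We may assume that all its components dominate $S^\circ$. Let $\Theta$ be its divisorial part. Since $f^{-1}(\Theta)\subset\Supp Q$, \eqref{eq: kappa zero} gives $\kappa(\Theta|_V)=0$. We claim that $\phi$ contracts every component of $\Theta$.

Let $E_Y\not\subset\Theta$ be a prime divisor which dominates $S$. Some component $E$ of $f^{-1}(E_Y)$ does not lie in $\Supp Q$, and then $\mult_E\Gamma=0$. By Lemma \ref{lem: formula}(2), after shrinking $S^\circ$, all $v_l$ and all $\beta(v_l)$ with $\beta\in\Lambda$ are regular on $h^{-1}(S^\circ)\setminus\Theta$.

Since $\kappa(\Theta|_V)=0$, the functions $\beta(v_l)$ are constant on a very general fiber of $h$. So they belong to $\Cc(S)$. Applying this to the forms in $\Lambda$ which come from $S$, we see that $v_l$ projects to a rational vector field $w_l$ on $S$. Applying it to the $\eta_k$ and using Definition \ref{defn: presentation}(2), we get
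$$d\phi(v_l)=\Bigl(w_l+\sum_ka_{kl}\xi_k\Bigr)\circ\phi,\qquad a_{kl}:=\eta_k(v_l)\in\Cc(S).$$
After shrinking $S^\circ$ again, Proposition \ref{prop: poles} applies to each $v_l$ over $S^\circ$.

Suppose that a component $E_Y$ of $\Theta$ is not contracted by $\phi$. Then all $v_l$ are logarithmic along $E_Y$. By Lemma \ref{lem: formula}(3), no component of $f^{-1}(E_Y)$ occurs in $\Gamma$. Hence $f^{-1}(E_Y)\subset\Supp N$. Restricting to $W$ contradicts \eqref{eq: no fiber}. The claim follows.

\medskip

\noindent\textbf{Step 4.} We conclude the proof.

Let $V\to\bar V\to M$ be the Stein factorization of $\mu|_V$. The morphism $V\to\bar V$ is birational. By Step 3 and the generality of $s$, the image of $\Sigma\cap V$ in $\bar V$ has codimension at least two. So every prime divisor on $\bar V$ is the image of a prime divisor on $W$ which is not a component of $Q|_W$. By Step 2, such a divisor is not contracted by $\psi$.

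The divisor $\psi_*(Q|_W)=\psi_*(\Gamma|_W)$ is vertical over $\bar V$. Thus Lemma \ref{lem: very exceptional} applies to it and to $W'\to\bar V$. We obtain
$$\nu(Q|_W)\leq\nu(\psi_*(Q|_W))=0.$$
Therefore $\bar\nu\leq\nu(L_X)\leq\dim S=\bar\kappa$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm: main} and \ref{thm: albanese}}

\begin{thm}\label{thm: log main}
Suppose that Conjecture \ref{conj: abundance} holds in dimension $d$. Let $\Ff$ be an elementarily integrable foliation of algebraic rank $\leq d$ on a normal projective variety $X$, and let $B$ be a boundary. Then
$$\bar\kappa(\Ff,B)=\bar\nu(\Ff,B).$$
In particular, if $(X,\Ff,B)$ is lc, then $\kappa_\iota(K_\Ff+B)=\nu(K_\Ff+B)$.
\end{thm}
\begin{proof}
Let $X^\dagger$ be the normalization of $X$ in the field $\Kk'$ of Proposition \ref{prop: liouville}. By Proposition \ref{prop: presentation}, the foliation on $X^\dagger$ has a logarithmic presentation. The general fibers of $\mu$ are tangent to $\Ff$, and their images in $X$ pass through a very general point. So they have dimension $\leq d$. Now apply Theorem \ref{thm: presentation abundance} on $X^\dagger$, and then Lemma \ref{lem: invariance}.
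\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Take $B=0$ in Theorem \ref{thm: log main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: unconditional}]
Conjecture \ref{conj: abundance} is known in dimension $\leq3$ by \cite{KMM94}; for real coefficients, see the proof of \cite[Corollary 1.2]{LX25}. According to \cite[Theorem 1.1]{HJL26}, every projective lc pair with real boundary and pseudo-effective log canonical divisor has a good minimal model. This implies the conjecture in all dimensions. In both cases, Theorem \ref{thm: main} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: albanese}]
Let $M$ be a smooth projective equivariant compactification of the quasi-Albanese variety of $X_1\setminus D$, and let $\mu$ be the quasi-Albanese map. Let the $\xi_k$ be a basis of invariant vector fields and the $\eta_k$ the pullbacks of the dual forms. Condition (2) of Definition \ref{defn: presentation} holds for every vector field. Condition (1) holds because $d\mu$ is generically injective. We conclude by Theorem \ref{thm: presentation abundance} with $d=0$ and Lemma \ref{lem: invariance}(1).
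\end{proof}

\begin{rem}
Without log canonicity, one has to use $\bar\kappa$ and $\bar\nu$, even for algebraically integrable foliations. Let $A$ be a non-torsion line bundle of degree zero on an elliptic curve, and put $\mathcal V:=\Oo\oplus A\oplus A^{2}$. The obvious rank two map $\mathcal V\to\mathcal V\otimes A$ defines an $A$-twisted nilpotent vector field on $\mathbb P(\mathcal V)$, with one zero on each fiber. It generates a foliation with algebraic leaves whose canonical bundle is the pullback of $A$. Thus $\nu(K_\Ff)=0$ and $\kappa(K_\Ff)=-\infty$.
\end{rem}

\section{Failure of abundance for Liouvillian foliations}\label{sec: example}

We now construct the example of Theorem \ref{thm: counterexample}. The threefold is a $\mathbb P^1$-bundle over the ruled surface of Serre's classical example (cf. \cite[VI.3.2]{Har70}).

\begin{proof}[Proof of Theorem \ref{thm: counterexample}]
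\noindent\textbf{Step 1.} We define $X$ and $\Ff$.

Let $\Lambda\subset\Cc$ be a lattice with Weierstrass functions $\sigma$, $\zeta=\sigma'/\sigma$ and $\wp=-\zeta'$. For $\lambda\in\Lambda$, we have
$$\zeta(t+\lambda)=\zeta(t)+\eta(\lambda),\qquad j_\lambda(t):=\frac{\sigma(t+\lambda)}{\sigma(t)}=\pm e^{\eta(\lambda)(t+\lambda/2)},$$
where $\eta$ is the quasi-period map. Let $X$ be the quotient of $\Cc\times\mathbb P^1\times\mathbb P^1$ by the action
$$\lambda\cdot(t,u,z):=(t+\lambda,\ u+\eta(\lambda),\ j_\lambda(t)z).$$
It is the fiber product of two ruled surfaces over $\Cc/\Lambda$, so it is smooth and projective. Since $j_\lambda'/j_\lambda=\eta(\lambda)$, the vector field
$$v:=\partial_t+uz\,\partial_z$$
is $\Lambda$-invariant. Let $\Ff$ be the foliation on $X$ generated by $v$.

\medskip

\noindent\textbf{Step 2.} We compute $\nu(\Ff)$ and $\kappa(\Ff)$.

Let $D:=\{u=\infty\}$. The vector field $v$ is regular and nowhere zero outside $D$. Put $w:=1/u$. Near $D$, the vector field
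\begin{equation}\label{eq: generator}
wv=w\,\partial_t+z\,\partial_z
\end{equation}
is regular, and it vanishes only where $w=0$ and $z\in\{0,\infty\}$. Hence $K_\Ff\sim D$.

The divisor $D$ is the pullback of the section $D_0=\{u=\infty\}$ of the ruled surface with coordinates $(t,u)$. The action sends $w$ to $w/(1+\eta(\lambda)w)$, so $D_0$ has trivial normal bundle. Thus $K_\Ff$ is nef and $\nu(\Ff)=1$.

A rational function on this surface with poles only along $D_0$ is a $\Lambda$-invariant polynomial $\sum_{i=0}^ma_i(t)u^i$ with entire coefficients. Assume that $a_m\neq0$. Then $a_m$ is periodic, hence constant. If $m\geq1$, invariance also gives
$$a_{m-1}(t+\lambda)-a_{m-1}(t)=-ma_m\eta(\lambda).$$
Then $a_{m-1}'$ is constant, and $\eta(\lambda)$ is proportional to $\lambda$. This contradicts the Legendre relation. So $m=0$, and $\kappa(\Ff)=0$.

\medskip

\noindent\textbf{Step 3.} We check that $\Ff$ is canonical.

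Suppose that a prime divisor $E$ on a resolution $X'\to X$ has negative discrepancy. Let $x'$ be a general point of $E$, $x$ its image in $X$, and $\partial$ a local generator of $T_\Ff$ at $x$. Near $x'$, we can write $\partial=s^k\partial'$, where $s$ is an equation of $E$, $k\geq1$, and $\partial'$ is holomorphic. In particular, $\partial$ vanishes at $x$. So $w(x)=0$, and we may take $\partial$ to be \eqref{eq: generator}.

The function $w$ vanishes along $E$ and satisfies $\partial'(w)=0$. Hence $\partial'$ is tangent to $E$, and $\partial'(z)/z$ is holomorphic at $x'$. It follows that $\partial(z)/z$ vanishes along $E$. This is absurd, since $\partial(z)/z=1$.

\medskip

\noindent\textbf{Step 4.} We integrate $\Ff$ by quadratures.

The functions $\wp(t)$, $\wp'(t)$, $u-\zeta(t)$ and $z/\sigma(t)$ are $\Lambda$-invariant, hence rational on $X$. Adjoin $t$, $\zeta(t)$, $\sigma(t)$ and $e^{-ut}$ to $\Cc(X)$, in this order. The relations
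$$dt=\frac{d\wp}{\wp'},\qquad d\zeta=-\wp\,dt,\qquad\frac{d\sigma}{\sigma}=\zeta\,dt,\qquad\frac{d(e^{-ut})}{e^{-ut}}=-u\,dt-t\,du$$
show that this is a Liouvillian tower. It contains $u$ and $ze^{-ut}$, which are two independent first integrals of $v$.
\end{proof}

\end{document}
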